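\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb}

\newcommand{\C}{{\mathbb C}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\A}{{\mathcal A}}
\newcommand{\B}{{\mathcal B}}
\newcommand{\q}{{\mathfrak q}}
\newcommand{\lie}{{\mathfrak l}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Der}{\operatorname{Der}}
\newcommand{\rank}{\operatorname{rank}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{corl}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rmrk}[thm]{Remark}

\begin{document}

\title[Residually free arrangement groups]{Free Arrangements whose Fundamental Group is Residually Free}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Cohen, Falk and Randell showed that the pure braid group on four or more strands is not residually free, and it is not known which complex hyperplane arrangements have a residually free group. We answer this question for free arrangements of every rank: the group is virtually residually free if and only if the incidence graph of the multiple flats has no cycles. For arbitrary arrangements we prove a necessary numerical condition on all subarrangements.
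\end{abstract}
\maketitle

\section{Introduction}

Let $\A$ be a finite set of linear hyperplanes in a complex vector space, and let $G(\A)$ be the fundamental group of its complement. A subspace of codimension two which lies on $m\geq 3$ of the hyperplanes is called a \emph{multiple flat}. It gives an epimorphism from $G(\A)$ onto a free group of rank $m-1$. Further free quotients come from pencils of higher degree. One would like to know when the free quotients detect every element of $G(\A)$, that is, when $G(\A)$ is \emph{residually free}.

Let $\Gamma(\A)$ be the bipartite graph which joins each multiple flat to the hyperplanes containing it. Fan \cite{Fa} showed that $G(\A)$ is a direct product of free groups when $\Gamma(\A)$ is a forest. The converse is due to Eliyahu, Liberman, Schaps and Teicher \cite{ELST}. Residual freeness is a weaker property: Cohen, Falk and Randell \cite{CFR2} gave many arrangements whose graph has cycles and whose group still embeds in a product of free groups.

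\medskip
In the other direction, the same authors \cite{CFR1} proved that the pure braid group $P_4$ is not residually free. They deduced the same for the pure monomial braid groups of rank at least three, and for the pure Artin groups whose diagram contains $A_3$. Combining this with a theorem of Cohen and Falk \cite{CF}, one finds that a graphic arrangement group embeds in a product of free groups exactly when the graph has no $4$-clique; see Koberda and Suciu \cite[\S1.6]{KS}. This argument uses a localization, whose group is a subgroup of $G(\A)$. An arbitrary subarrangement gives only a quotient of $G(\A)$, and residual freeness does not pass to quotients.

A second obstruction is the theorem of Bridson, Howie, Miller and Short \cite{BHMS}, by which a residually free group of type $FP_\infty$ is virtually a direct product of limit groups. It applies to aspherical arrangements.

\medskip
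In this paper we solve the problem for the arrangements which are \emph{free} in the sense of Terao. We prove that if such an arrangement has a virtually residually free group, then its graph is a forest (Theorem \ref{main}). The two obstructions above do not cover this class. A free arrangement need not be aspherical \cite{ER}, and it need not contain the braid arrangement, as the example $(x^3-y^3)(y^3-z^3)(z^3-x^3)=0$ shows.

The main step holds for every arrangement with a virtually residually free group. We bound the growth of the lower central series of each subarrangement, and compare the bound with the Golod--Shafarevich inequality. This gives a combinatorial condition (Theorem \ref{general}). In particular, a braid subarrangement is an obstruction whether or not it is a localization. Without freeness the condition is not sufficient (Remark \ref{maclane}), and we do not obtain a characterization for all arrangements.

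\medskip
Section 2 collects the definitions and the known results that we use. In Section 3 we find commuting normal subgroups in a residually free quasi-projective group. Section 4 contains the growth estimate, and Section 5 deals with free arrangements. The main theorems are proved in Section 6.

\section{Definitions and notations}

\subsection{The lower central series}
For a group $G$ we write $G_1=G$ and $G_{k+1}=[G,G_k]$, and likewise for a Lie algebra. If $G$ is finitely generated, we put $\phi_k(G)=\rank G_k/G_{k+1}$.

\begin{defn}
A group is \emph{residually free} if each of its nontrivial elements has nontrivial image under some homomorphism to a free group. It is \emph{virtually residually free} if it has a residually free subgroup of finite index.
\end{defn}

We need the following standard properties of the Malcev correspondence; see \cite[Chapter 6]{Se}.

\begin{prop}\label{malcev}
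Let $Q$ be a finitely generated nilpotent group, with rational Malcev Lie algebra $\q$ and logarithm $\log:Q\to\q$. Then $\dim\q_k/\q_{k+1}=\phi_k(Q)$. For a subgroup $A$, the rational span $\lie(A)$ of $\log A$ is a subalgebra, and the following hold.
\begin{enumerate}
\item If $A$ has finite index, then $\lie(A_k)=\q_k$ for all $k$.
\item If $[A,B]=1$, then $[\lie(A),\lie(B)]=0$.
\item If $A$ has finite index and $B$ is the normal closure in $A$ of a subset $Y$, then $\lie(B)$ is the ideal of $\q$ generated by $\log Y$.
\end{enumerate}
\end{prop}

\begin{thm}[Golod--Shafarevich \cite{GS}]\label{gs}
Let $h(t)$ be the Hilbert series of a graded associative algebra with $a$ generators of degree one and $r$ quadratic relations. Then the series $h(t)(1-at+rt^2)$ has constant term $1$ and nonnegative coefficients.
\end{thm}

\subsection{Hyperplane arrangements}
All arrangements are central and nonempty. Our general reference is \cite{OT}. Let $\A$ be an arrangement in $V$, with complement $M(\A)$. We choose a linear form $\alpha_H$ defining each $H\in\A$. A \emph{flat} is an intersection $X$ of hyperplanes of $\A$. Its \emph{localization} is $\A_X=\{H\in\A\mid X\subseteq H\}$, and its \emph{multiplicity} is $m_X=|\A_X|$. We view an arrangement of rank three as a set of lines in $\C\mathbb P^2$. The \emph{braid arrangement} consists of the six lines joining four points in general position.

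If $\B\subseteq\A$, then $G(\A)\to G(\B)$ is surjective. The map $H^*(M(\B);\Q)\to H^*(M(\A);\Q)$ is injective, since by Brieskorn's theorem both rings are algebras of logarithmic forms.

The next theorem is stated in its sources for line arrangements. The general case follows by taking a generic plane section \cite{HL}.

\begin{thm}[\cite{Fa}, \cite{ELST}]\label{fan}
The group $G(\A)$ is a direct product of free groups if and only if $\Gamma(\A)$ is a forest.
\end{thm}

\begin{defn}\label{thin}
Let $\B$ have $n$ hyperplanes. With $X$ running over all its flats of codimension two, put
\[
m(\B)=\max_X m_X,\qquad b(\B)=\sum_X(m_X-1),
\]
\[
p_\B(t)=t^2-(n-1)t+\big(b(\B)-n+1\big).
\]
We call $\A$ \emph{thin} if, for every $\B\subseteq\A$ with at least four hyperplanes, every real root of $p_\B$ is at most $m(\B)-1$.
\end{defn}

Thinness is a combinatorial property, and it passes to subarrangements. The braid arrangement is not thin, because it has $m=3$, $b=11$ and $p(t)=(t-2)(t-3)$.

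Let $U(\B)$ be the projectivized complement, so that $G(\B)\cong\pi_1(U(\B))\times\Z$. Its first two Betti numbers are $n-1$ and $b(\B)-n+1$.

\begin{thm}[Kohno \cite{Ko}]\label{kohno}
The rational graded Lie algebra associated with the lower central series of $\pi_1(U(\B))$ has a presentation with $n-1$ generators of degree one and $b(\B)-n+1$ quadratic relations.
\end{thm}

\begin{defn}
A subspace of $H^1(M(\B);\C)$ is \emph{isotropic} if the cup product vanishes on it. We denote by $\iota(\B)\geq1$ the largest dimension of an isotropic subspace.
\end{defn}

An isotropic subspace of dimension at least two lies in a component of the first resonance variety. The known description of these components gives the following statement.

\begin{thm}[\cite{LY}, \cite{FY}]\label{resonance}
Let $\B$ be a line arrangement with $\iota(\B)\geq2$. Then there is a pencil of plane curves without fixed component, at least $\iota(\B)+1$ of whose members are supported on lines of $\B$.
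\end{thm}

Let $S$ be the ring of polynomial functions on $V$, and let
\[
D(\A)=\{\theta\in\Der S\mid\theta(\alpha_H)\in\alpha_HS\text{ for all }H\in\A\}.
\]
The arrangement is \emph{free} if $D(\A)$ is a free $S$-module. The polynomial degrees of a homogeneous basis are its \emph{exponents}. We use the following facts from \cite[Chapter 4]{OT}. Arrangements of rank two are free, and localizations of free arrangements are free. The Euler derivation $\theta_E$ can be taken as part of a homogeneous basis. If $\B$ is free of rank three with exponents $1,d_1,d_2$, then $p_\B(t)=(t-d_1)(t-d_2)$, by Terao's factorization theorem.

\section{Decomposition of a residually free group}

In this section $Y$ is a smooth connected quasi-projective variety and $\Lambda=\pi_1(Y)$. Later $Y$ will be a finite cover of $M(\A)$.

\begin{thm}[Arapura {\cite[Proposition V.1.7]{Ar}}; see also \cite{DPS}]\label{arapura}
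Let $T_1,\dots,T_s$ be the distinct irreducible components of positive dimension through the trivial character of the variety
\[
\{\chi\in\Hom(\Lambda,\C^*)\mid H^1(\Lambda;\C_\chi)\neq0\}.
\]
For each $i$ there is a surjective morphism $f_i:Y\to C_i$ with connected generic fiber, onto a smooth curve of negative Euler characteristic, such that $T_i=f_i^*\Hom(\pi_1(C_i),\C^*)$.
\end{thm}

Put $\Pi_i=\pi_1(C_i)$. We write $f_i$ also for the induced epimorphism $\Lambda\to\Pi_i$, and $K_i$ for its kernel. Let $N_i\subseteq K_i$ be the image of the fundamental group of a generic fiber. The following lemma is a standard argument, which we include for completeness.

\begin{lem}\label{factor}
Let $\psi:\Lambda\to\Pi$ be an epimorphism onto a nonabelian free group or onto the fundamental group of a closed orientable surface of genus at least two. If $\psi(N_i)$ has infinite index in $\Pi$, then $\psi$ factors through $f_i$.
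\end{lem}

\begin{proof}
Choose a finite set $Z\subset C_i$ such that $f_i$ is a locally trivial fibration over $C^\circ=C_i-Z$, and let $Y^\circ=f_i^{-1}(C^\circ)$. The map $\pi_1(Y^\circ)\to\Lambda$ is surjective, so $N_i$ is a finitely generated normal subgroup of $\Lambda$. A finitely generated normal subgroup of infinite index in $\Pi$ is trivial. Hence $\psi(N_i)=1$, and the composite $\pi_1(Y^\circ)\to\Pi$ factors through $\pi_1(C^\circ)$.

Let $z\in Z$. Take a small disc in $Y$ transverse to the reduced fiber over $z$ at a smooth point. Its boundary is trivial in $\Lambda$, and it maps to a positive power of a small loop around $z$. Since $\Pi$ is torsion-free, that loop has trivial image in $\Pi$. Therefore $\pi_1(C^\circ)\to\Pi$ factors through $\Pi_i$. As $\pi_1(Y^\circ)\to\Lambda$ is surjective, $\psi$ factors through $f_i$.
\end{proof}

\begin{lem}\label{pairs}
If $i\neq j$, then $f_i(K_j)$ has finite index in $\Pi_i$. If $\Lambda$ is residually free, then
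\begin{equation}\label{trivial}
\Lambda_2\cap K_1\cap\dots\cap K_s=1.
\end{equation}
\end{lem}

\begin{proof}
Suppose that $f_i(K_j)$ has infinite index. Then so does $f_i(N_j)$, and $f_i$ factors through $f_j$ by Lemma \ref{factor}. This gives $T_i\subseteq T_j$, so $i=j$.

Now let $\Lambda$ be residually free and let $g\neq1$. There is an epimorphism $\psi$ onto a free group $F$ with $\psi(g)\neq1$. If $F$ is cyclic, then $g\notin\Lambda_2$. Otherwise $H^1(F;\C_\chi)\neq0$ for every character $\chi$ of $F$. Inflation is injective in degree one, so the torus $\psi^*\Hom(F,\C^*)$ lies in some $T_i$. Every character of $F$ is then trivial on $\psi(N_i)$. Thus $\psi(N_i)$ lies in the commutator subgroup of $F$, which has infinite index. By Lemma \ref{factor}, $\psi$ factors through $f_i$, and so $g\notin K_i$.
\end{proof}

The iterated commutator argument in the next proof is taken from the theory of subdirect products \cite{BM,BHMS}.

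\begin{prop}\label{decomposition}
Suppose that $\Lambda$ is residually free, and put $c=s+2$. There are normal subgroups $U_1,\dots,U_s$ of $\Lambda$, and a subgroup $\Delta$ of finite index, such that:
\begin{enumerate}
\item $[U_i,K_i]=1$;
\item $U_i$ is the normal closure in $\Lambda$ of a finite set;
\item $\Delta_c\subseteq U_1\cdots U_s$.
\end{enumerate}
\end{prop}

\begin{proof}
Let
\[
E^{(i)}=\Pi_i\cap\bigcap_{j\neq i}f_i(K_j),\qquad L_i=\Lambda_2\cap\bigcap_{j\neq i}K_j .
\]
By Lemma \ref{pairs}, $E^{(i)}$ is a normal subgroup of finite index in $\Pi_i$. By \eqref{trivial}, $f_i$ is injective on $L_i$.

Consider a commutator $[e_1,\dots,e_c]$ of elements of $E^{(i)}$. We can lift its entries to $\Lambda$ so that, for each $j\neq i$, one of the lifts lies in $K_j$. The commutator of the lifts then lies in $L_i$. Therefore $f_i(L_i)$ contains $E^{(i)}_c$. Define
\[
U_i=L_i\cap f_i^{-1}\big(E^{(i)}_c\big).
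\]
This is a normal subgroup of $\Lambda$, and $f_i$ maps it isomorphically onto $E^{(i)}_c$.

We have $[U_i,K_i]\subseteq L_i\cap K_i=1$, which is (1).

The group $E^{(i)}$ is finitely generated, so $E^{(i)}_c$ is normally generated by the finitely many commutators of length $c$ in its generators. Since $f_i$ is surjective, their preimages in $U_i$ normally generate $U_i$. This is (2).

Finally, let $\Delta=\Lambda\cap\bigcap_if_i^{-1}(E^{(i)})$ and let $g\in\Delta_c$. Choose $u_i\in U_i$ with $f_i(u_i)=f_i(g)$. Then $g^{-1}u_1\cdots u_s$ lies in $\Lambda_2$ and in every $K_i$. It is trivial by \eqref{trivial}, and (3) follows.
\end{proof}

\section{The growth of the lower central series}

\begin{thm}\label{growth}
Suppose that $G(\A)$ is virtually residually free, and let $\B\subseteq\A$. Then there is a constant $C$ such that
\[
\phi_k(G(\B))\leq C\,k\,\iota(\B)^k\qquad\text{for all }k\geq1 .
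\]
\end{thm}

\begin{proof}
Write $\iota=\iota(\B)$. Let $Y\to M(\A)$ be a finite connected cover whose fundamental group $\Lambda$ is residually free. It is a smooth quasi-projective variety, and we use the notation of Section 3. It is enough to treat $k\geq c$.

Let $Q=G(\B)/G(\B)_{k+1}$, and let $\q$ be its Malcev Lie algebra. The image of $\Lambda$ has finite index in $Q$. For a subgroup $A$ of $\Lambda$, we write $\lie(A)$ for the subalgebra attached to its image in $Q$. By Proposition \ref{malcev}(3), $\lie(K_i)$ and $\lie(U_i)$ are ideals of $\q$.

\medskip
We first show that $\q/\lie(K_i)$ is generated by at most $\iota$ elements. This Lie algebra is nilpotent, so the number of generators needed is the dimension of its abelianization. The dual of the abelianization is the space $W_i$ of classes in $H^1(M(\B);\Q)$ which vanish on the image of $K_i$. The pullback of $W_i$ to $Y$ lies in $f_i^*H^1(C_i;\Q)$. Moreover, the composite
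\[
H^*(M(\B);\Q)\longrightarrow H^*(M(\A);\Q)\longrightarrow H^*(Y;\Q)
\]
is injective, the second map being injective by transfer. There are two cases.

\textbf{Case 1:} $C_i$ is affine. Then $H^2(C_i;\Q)=0$. Hence the cup product vanishes on $W_i$, and $\dim W_i\leq\iota$.

\textbf{Case 2:} $C_i$ is projective. In the mixed Hodge structure on $H^1(Y;\Q)$, the image of $H^1(C_i;\Q)$ is pure of weight one, while the image of $H^1(M(\B);\Q)$ is pure of weight two. Their intersection is zero, so $W_i=0$.

\medskip
By Propositions \ref{decomposition}(1) and \ref{malcev}(2), the adjoint action of $\q$ on $\lie(U_i)$ factors through $\q/\lie(K_i)$. Choose $a_1,\dots,a_\iota\in\q$ whose images generate this quotient. Let $y_1,\dots,y_{e_i}$ normally generate $U_i$; the number $e_i$ does not depend on $k$. By Proposition \ref{malcev}(3), and because $\q_{k+1}=0$, the ideal $\lie(U_i)$ is spanned by the elements
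\[
[a_{j_1},[a_{j_2},\dots,[a_{j_r},\log y_l]\dots]],\qquad 0\leq r<k .
\]
Thus $\dim\lie(U_i)\leq e_ik\iota^k$. Propositions \ref{malcev}(1) and \ref{decomposition}(3) give
\[
\q_k\subseteq\q_c=\lie(\Delta_c)\subseteq\lie(U_1)+\dots+\lie(U_s).
\]
Hence $\phi_k(G(\B))=\dim\q_k\leq(e_1+\dots+e_s)\,k\,\iota^k$.
\end{proof}

\begin{corl}\label{roots}
Under the assumptions of Theorem \ref{growth}, every real root of $p_\B$ is at most $\iota(\B)$.
\end{corl}

\begin{proof}
Let $n=|\B|$. By the Poincar\'e--Birkhoff--Witt theorem, the enveloping algebra of the Lie algebra in Theorem \ref{kohno} has Hilbert series
\[
h(t)=(1-t)^{-(n-1)}\prod_{k\geq2}(1-t^k)^{-\phi_k(G(\B))}.
\]
By Theorem \ref{growth} this series converges for $0<t<1/\iota(\B)$. For such $t$, Theorems \ref{gs} and \ref{kohno} give $h(t)\,t^2p_\B(1/t)\geq1$. So $p_\B$ has no root greater than $\iota(\B)$.
\end{proof}

It remains to compare $\iota(\B)$ with the multiplicities.

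\begin{lem}\label{local}
Let $\B$ have $n\geq4$ hyperplanes. If $\iota(\B)\geq(n-1)/2$, then $\iota(\B)\leq m(\B)-1$.
\end{lem}

\begin{proof}
If $\B$ has rank two, then $m(\B)=n$, and $\iota(\B)<n$ because the cup product is not zero. Otherwise we may replace $\B$ by a generic section of rank three. This changes neither the multiplicities in codimension two nor the cohomology ring in degrees at most two.

Since $\iota(\B)\geq2$, Theorem \ref{resonance} gives a pencil with $k\geq\iota(\B)+1\geq3$ members supported on $\B$. No two of them share a line, and $2k>n$. So one of them is supported on a single line $L$, and all base points of the pencil lie on $L$.

Let $L'$ and $L''$ be lines from two different members among the other $k-1$. Then $L'\cap L''$ is a base point, so $L'\cap L=L''\cap L$. As $k-1\geq2$, it follows that the lines of all $k$ members pass through one point. Hence $m(\B)\geq k$.
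\end{proof}

\section{Free arrangements which are thin}

We begin with rank three. The derivation used in the next proof is a familiar one; see for instance \cite{Di}.

\begin{prop}\label{rankthree}
Let $\B$ be a free thin arrangement of rank three. Then there are two distinct intersection points $x,y$, joined by a line of $\B$, such that every line of $\B$ passes through $x$ or through $y$.
\end{prop}

\begin{proof}
Let $n=|\B|$ and $m=m(\B)$. The statement is clear for $n=3$, so let $n\geq4$. We may assume that $V=\C^3$. Let $1,d_1,d_2$ be the exponents, with $d_1\leq d_2$. Since $\B$ is thin, $d_2\leq m-1$.

Let $x$ be a point of multiplicity $m$, and let $\partial_x$ be a nonzero constant vector field in the direction $x$. Then
\[
\Big(\prod_{H\in\B,\ x\notin H}\alpha_H\Big)\partial_x
\]
is an element of $D(\B)$ of degree $n-m$ which is not a multiple of $\theta_E$. Hence $d_1\leq n-m$. But $d_1+d_2=n-1$, so $d_1=n-m$ and $d_2=m-1$. In particular,
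\[
b(\B)-n+1=(m-1)(n-m).
\]

We now count $b(\B)$ directly. The point $x$ contributes $m-1$. On each of the $m$ lines through $x$, the remaining points contribute $n-m$ in total. Let $u$ be the contribution of all other points. Then
\[
b(\B)-n+1=(m-1)(n-m)+u .
\]
Therefore $u=0$, and every intersection point lies on a line of $\B$ through $x$.

Suppose that three of the lines which avoid $x$ form a triangle. Together with the lines joining its vertices to $x$, they form a braid arrangement. This is impossible, since $\B$ is thin. Hence the lines which avoid $x$ have a common point $y$. If there is only one such line, we take for $y$ any intersection point on it. In both cases the line $xy$ belongs to $\B$.
\end{proof}

We pass to higher rank by a depth argument. It belongs to the circle of ideas of Brandt and Terao \cite{BT} and of DiPasquale \cite{DiP}, who relates freeness to cycles of the incidence graph when the linear relations come from rank two. We give a direct proof of what we need.

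Define a graded $S$-module $N(\A)$ by the exact sequence
\begin{equation}\label{sequence}
0\to D(\A)\to\Der S\to\bigoplus_{H\in\A}S/(\alpha_H)\to N(\A)\to0,
\end{equation}
where $\theta\in\Der S$ is sent to $(\theta(\alpha_H))_H$. If $\A$ is free, then $N(\A)$ has projective dimension at most two. Forgetting hyperplanes gives a homomorphism
\[
\nu_\A:N(\A)\longrightarrow\bigoplus_XN(\A_X),
\]
where $X$ runs over the multiple flats. Let $R(\A)\subseteq\C^\A$ be the space of linear relations among the forms $\alpha_H$.

\begin{lem}\label{criterion}
The map $\nu_\A$ is an isomorphism if and only if both of the following hold:
\begin{enumerate}
\item the sum map $\bigoplus_XR(\A_X)\to R(\A)$ is an isomorphism;
\item $\Gamma(\A)$ is a forest.
\end{enumerate}
\end{lem}

\begin{proof}
The part of $N(\A)$ of degree zero is the cokernel of $V\to\C^\A$, which is $R(\A)^*$. So $\nu_\A$ is bijective in degree zero if and only if (1) holds. Assume (1), and identify $R(\A)^*$ with $P=\bigoplus_XR(\A_X)^*$.

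For an edge $(H,X)$ of $\Gamma(\A)$, let $\varepsilon_{H,X}\in R(\A_X)^*$ be the coordinate function of $H$, and put $w_{H,X}=\alpha_H\otimes\varepsilon_{H,X}\in S\otimes P$. The target of $\nu_\A$ is the quotient of $S\otimes P$ by the submodule generated by all the $w_{H,X}$. The source is the quotient by the submodule generated by the sums
\[
w_H=\sum_{X\subset H}w_{H,X},\qquad H\in\A .
\]
All these generators have degree one. Hence $\nu_\A$ is an isomorphism exactly when the $w_H$ and the $w_{H,X}$ have the same linear span.

Fix $X$. A relation $\sum_Hc_Hw_{H,X}=0$ says that some linear vector field $\theta$ satisfies $\theta(\alpha_H)=c_H\alpha_H$ for all $H\in\A_X$. These $\alpha_H$ are at least three pairwise independent vectors in a plane. So such a $\theta$ exists if and only if the $c_H$ are all equal.

Consequently, the quotient of the two spans is the vector space on the edges of $\Gamma(\A)$, modulo the sum of the edges at each vertex. As the graph is bipartite, this quotient is $H^1(\Gamma(\A);\C)$. It vanishes if and only if (2) holds.
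\end{proof}

\begin{thm}\label{forest}
If $\A$ is free and thin, then $\nu_\A$ is an isomorphism. In particular, $\Gamma(\A)$ is a forest.
\end{thm}

\begin{proof}
We use induction on the rank $\ell$ of $\A$. Passing from an essential arrangement to a non-essential one only extends the scalars in \eqref{sequence}, so we may assume that $\dim V=\ell$. If $\ell\leq2$, the two conditions of Lemma \ref{criterion} are immediate.

Let $\ell=3$, and take $x$ and $y$ as in Proposition \ref{rankthree}. No other point is multiple, so $\Gamma(\A)$ is a forest. The localizations $\A_x$ and $\A_y$ share exactly one line. Hence $R(\A_x)\cap R(\A_y)=0$, and
\[
\dim R(\A_x)+\dim R(\A_y)=(m_x-2)+(m_y-2)=|\A|-3=\dim R(\A).
\]
By Lemma \ref{criterion}, $\nu_\A$ is an isomorphism.

Let $\ell\geq4$. Take a point $v\neq0$ of $V$, and let $\A_v$ be the set of hyperplanes through it. After localizing at $v$, the summands $S/(\alpha_H)$ with $v\notin H$ vanish. So does $N(\A_X)$ when $v\notin X$, since at most one hyperplane of $\A_X$ then passes through $v$. Thus $\nu_\A$ and $\nu_{\A_v}$ have the same localization at $v$. The arrangement $\A_v$ is either empty, or free and thin of rank less than $\ell$. By induction, $\nu_\A$ is an isomorphism at $v$. Its kernel and its cokernel therefore have finite length.

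The source and the target of $\nu_\A$ have projective dimension at most two. By the Auslander--Buchsbaum formula, each is zero or has depth at least $\ell-2\geq2$. So their local cohomology at the origin vanishes in degrees $0$ and $1$. The vanishing of $H^0$ for the source shows that the kernel is zero. The long exact sequence then places the cokernel between $H^0$ of the target and $H^1$ of the source, so the cokernel is zero too.
\end{proof}

\section{Main theorems}

\begin{thm}\label{general}
Let $\A$ be a complex hyperplane arrangement whose group is virtually residually free. Then $\A$ is thin. In particular, every subarrangement $\B$ with $n\geq4$ hyperplanes satisfies
\[
m(\B)\geq\frac{n+1}2\qquad\text{or}\qquad b(\B)>\frac{(n-1)(n+3)}4,
\]
and $\A$ has no braid subarrangement.
\end{thm}

\begin{proof}
Suppose that $p_\B$ has real roots, and let $\rho$ be the larger one. The roots add up to $n-1$, so Corollary \ref{roots} gives
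\[
\frac{n-1}2\leq\rho\leq\iota(\B).
\]
By Lemma \ref{local}, $\rho\leq m(\B)-1$. Hence $\A$ is thin, and $m(\B)\geq(n+1)/2$. If $p_\B$ has no real root, then its discriminant is negative, which is the second inequality. Finally, the braid arrangement is not thin.
\end{proof}

For free arrangements this necessary condition is also sufficient.

\begin{thm}\label{main}
Let $\A$ be a free complex hyperplane arrangement of any rank. The following are equivalent:
\begin{enumerate}
\item $G(\A)$ is virtually residually free;
\item $\A$ is thin;
\item $\Gamma(\A)$ is a forest;
\item $G(\A)$ is a direct product of free groups;
\item $G(\A)$ embeds in a direct product of free groups;
\item $G(\A)$ is residually free.
\end{enumerate}
\end{thm}

\begin{proof}
Theorem \ref{general} gives (1)$\Rightarrow$(2), Theorem \ref{forest} gives (2)$\Rightarrow$(3), and Theorem \ref{fan} gives (3)$\Leftrightarrow$(4). The implications (4)$\Rightarrow$(5)$\Rightarrow$(6)$\Rightarrow$(1) follow from the definitions.
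\end{proof}

\begin{rmrk}\label{maclane}
Freeness cannot be omitted from Theorem \ref{main}. The examples of \cite{CFR2} satisfy (5) but not (3). On the other hand, the MacLane arrangement of eight lines satisfies (2) but not (6), as we now check.

This arrangement has only double and triple points. Its subarrangements with $n=8,7,6,5,4$ lines have at most $8,5,3,2,1$ triple points, respectively. So $p_\B$ has a real root only when $n=5$ with two triple points, or $n=4$ with one. In both cases the larger root is $2$. Hence the arrangement is thin.

By \cite[Example 10.7]{Su}, its only resonance components are the eight local ones, and its group $G$ has torsion in $G_5/G_6$. So the maps $f_i$ of Theorem \ref{arapura} are the projections from the triple points. The local group at the $i$-th point maps onto $\Pi_i$, and has cyclic image in every other $\Pi_j$. If $G$ were residually free, then \eqref{trivial} would give $G_k\cong\prod_i(\Pi_i)_k$ for all $k\geq2$, and $G_5/G_6$ would be torsion-free.

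A combinatorial characterization of all arrangements with a residually free group remains open.
\end{rmrk}

\end{document}
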